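# A rescaling proof of the Newton polyhedron estimates for sublevel sets, oscillatory integrals, and exponential sums

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statement of results

In this paper we give a short proof of the theorems of Greenblatt [G2] on sublevel set measures and oscillatory integrals for an analytic function $f$ over a local field of characteristic zero. The proof in [G2] has three main ingredients. The first is a decomposition by blowups from the resolution algorithm of [G3]. The second is the analysis of exponents and monomial integrals in [G1], where the real case was first proved. The third is a principle, itself proved by resolution of singularities, for passing from sublevel sets to oscillatory integrals. We use none of these. Apart from basic facts about convex polyhedra, we quote only the Weierstrass preparation theorem and Dickson's lemma.

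We cut a neighborhood of the origin into dyadic boxes and rescale $f$ on each box. The rescaled functions belong to one finite-dimensional analytic family, and their limits are dilates of the face polynomials of $f$ (Lemma 3.1). By compactness, van der Corput estimates then hold uniformly over the boxes. To add these estimates we count the lattice points in a parallelepiped (Lemma 3.2). The same sum bounds both the sublevel set measure and the oscillatory integral.

Estimates in terms of the Newton polyhedron originate with Varchenko [V], who used toric resolution; see also [AGV] and [X]. The closest precedent for our method is Gilula's dyadic proof [Gi] of Varchenko's upper bound for nondegenerate real phases. There too, bounded ratios of monomials are absorbed into a dilation of a face polynomial, with uniformity obtained through a recursive choice of constants. Kim [K] sums dyadic pieces over simplicial cones to treat real polynomials on global domains. Over $p$-adic fields, splitting by the valuations of the coordinates is standard in the nondegenerate case [DH], [DS]. That limits of dilates correspond to faces is familiar from toric geometry [GKZ]. Our contribution is the short arguments for Lemmas 3.1 and 3.2 and their use to obtain the full theorems of [G2], including degenerate faces and the exact powers of the logarithm.

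Let $K$ be $\mathbb R$, $\mathbb C$, or a finite extension of $\mathbb Q_p$, and let $K_0=K\setminus\{0\}$. We use the usual absolute value, with $|p|=1/p$ in the $p$-adic case. Let $b$ be $1$, $2$, or $[K:\mathbb Q_p]$ respectively. We write $\mu$ for Haar measure on $K$ or $K^n$, so multiplication by $a\in K_0$ scales measures on $K$ by $|a|^b$.

Throughout, $f(x)=\sum_\alpha f_\alpha x^\alpha$ is a nonzero power series converging near the origin of $K^n$, with $f(0)=0$. For a neighborhood $U$ of the origin and a test function $\phi$, put
$$g(\epsilon)=\mu\{x\in U:|f(x)|<\epsilon\},\qquad I(\lambda)=\int_{K^n}\chi(\lambda f(x))\,\phi(x)\,dx .\tag{1.1}$$
Here $\chi(t)=e^{it}$ over $\mathbb R$, $\chi(t)=e^{i\operatorname{Re}t}$ over $\mathbb C$, and $\chi$ is any nontrivial continuous additive character over a $p$-adic field. Test functions have compact support. They are smooth over $\mathbb R$ and $\mathbb C$ and locally constant otherwise, so the indicator of a $p$-adic ball is allowed.

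**Definition 1.1.** The *Newton polyhedron* $N(f)$ is the convex hull of $\{\alpha:f_\alpha\ne0\}+[0,\infty)^n$. The *Newton distance* $d>0$ is the least number for which $\mathbf d=(d,\dots,d)$ lies in $N(f)$. The *central face* $Z$ is the face containing $\mathbf d$ in its relative interior, and $h\le n-1$ is its dimension.

**Definition 1.2.** For a compact face $F$ of $N(f)$, vertices included, let $f_F(x)=\sum_{\alpha\in F}f_\alpha x^\alpha$. Let $o(F)$ be the largest order of a zero of $f_F$ in $K_0^n$, with $o(F)=0$ if there is no such zero. Put $s=\max_F o(F)$.

The four theorems below are those of [G2], with the same numbering.

**Theorem 1.1.** For every sufficiently small open neighborhood $U$ of the origin there are $c,C>0$ such that
$$c\,\epsilon^{b/d}|\ln\epsilon|^{n-h-1}\le g(\epsilon)\le C\,\Lambda(\epsilon)\qquad(0<\epsilon<\tfrac12),$$
where $\Lambda$ is as follows.

**a)** If $s\le d$, and $o(F)<d$ for every compact face $F\subset Z$, then $\Lambda(\epsilon)=\epsilon^{b/d}|\ln\epsilon|^{n-h-1}$.

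**b)** If $s\le d$, and $o(F)=d$ for some compact face $F\subset Z$, then $\Lambda(\epsilon)=\epsilon^{b/d}|\ln\epsilon|^{n-h}$.

**c)** If $s>d$, then $\Lambda(\epsilon)=\epsilon^{b/s}$.

**Theorem 1.2.** Each upper bound of Theorem 1.1 also holds for the oscillatory integral. That is, there is a neighborhood of the origin such that for every test function $\phi$ supported in it,
$$|I(\lambda)|\le C_\phi\,\Lambda(1/|\lambda|)\qquad(\lambda\in K,\ |\lambda|>2).$$

We prove Theorem 1.2 directly. The general principle that transfers an arbitrary sublevel set bound to $I(\lambda)$ (see [AGV], [I1], and [G2, Theorem 2.2]) is neither used nor reproved here.

The argument gives two further results with no extra work. First, Theorem 1.1 holds over local fields of positive characteristic, a question raised in [G2]. Second, in Theorem 1.2 one may replace $o(F)$ by $0$ whenever $o(F)=1$. This recovers Varchenko's upper bound also for $d\le1$. Both points are explained at the end of Section 3.

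**Number theoretic consequences.**

Let $K=\mathbb Q_p$, so that $b=1$, and suppose $f$ has integer coefficients. Write $f(p^ax)=f(p^{a_1}x_1,\dots,p^{a_n}x_n)$. In the next two theorems the integers $a_i$ exceed a threshold depending on $f$ and $p$. The constants depend on $f$, $p$, and $a$, but not on the integer $l\ge1$.

**Theorem 1.3.** One has
$$c\,l^{n-h-1}p^{-l/d}\le p^{-ln}\,\#\{x\in(\mathbb Z/p^l)^n:f(p^ax)\equiv0 \bmod p^l\}\le C\,\Lambda(p^{-l}).$$

**Theorem 1.4.** One has
$$p^{-ln}\Big|\sum_{x\in(\mathbb Z/p^l)^n}e^{2\pi i f(p^ax)/p^l}\Big|\le C\,\Lambda(p^{-l}).$$

## 2. Van der Corput lemmas with parameters

We need the van der Corput estimates to be uniform in an analytic family. Lemma 2.1 is proved by the Weierstrass argument of [G2, Theorem 2.1], with parameters added. Lemma 2.2 is needed only for oscillatory integrals. It is classical over $\mathbb R$, and versions over other fields appear in [R], [Cl], and [Wr]. Its proof uses the distance to the zeroes of the derivative as a local scale, a standard device (see [DoG]).

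**Weierstrass Preparation Theorem** ([A], [I2])**.** Let $K$ be complete for a nontrivial absolute value. Let $G(u,t)$ be a convergent power series at the origin of $K^{n'}\times K$ such that $G(0,t)$ vanishes to finite order $e$ at $t=0$. Then $G=EQ$ near the origin, where $E$ is a convergent power series with $E(0,0)\neq0$, and $Q$ is a monic polynomial of degree $e$ in $t$ whose coefficients are convergent power series in $u$.

For each $u$ we factor $Q$ over an algebraic closure $\overline K$, to which the absolute value extends. For $\zeta\in\overline K$ the set $\{t\in K:|t-\zeta|\le\tau\}$ has diameter at most $2\tau$, so
$$\mu\{t\in K:|t-\zeta|\le\tau\}\le C\tau^b.\tag{2.1}$$

In both lemmas $A\subset K^n$ is compact, $\Phi(u,y)$ is analytic near $\{u_0\}\times A\subset K^{n'}\times K^n$, $P(y)=\Phi(u_0,y)$, and $q>0$ is a real number.

**Lemma 2.1.** Suppose every zero of $P$ in $A$ has order at most $q$. Then there are a neighborhood $V$ of $u_0$ and a constant $C$ such that
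$$\mu\{y\in A:|\Phi(u,y)|<\epsilon\}\le C\epsilon^{b/q}\qquad(u\in V,\ \epsilon>0).$$

**Proof.** Only small $\epsilon$ matter, and by compactness we may work near one point $y_0\in A$. If $P(y_0)\ne0$, the set is empty for small $\epsilon$. Otherwise let $e\le q$ be the order of the zero.

Make an affine change of variables so that $y_0=0$ and the lowest homogeneous part of $P$ does not vanish on the last coordinate axis. Write $t=y_n$ and regard $y_1,\dots,y_{n-1}$ as further parameters. The preparation theorem gives $|\Phi|\ge c\prod_{i=1}^e|t-\zeta_i|$, with the $\zeta_i\in\overline K$ depending only on the parameters. So $|\Phi|<\epsilon$ forces $t$ to lie within $(\epsilon/c)^{1/e}$ of some $\zeta_i$. By (2.1) and Fubini's theorem, the measure is at most $C\epsilon^{b/e}\le C\epsilon^{b/q}$. ∎

Over $\mathbb R$ or $\mathbb C$, call a family of test functions *bounded* if its derivatives of each order are uniformly bounded. Over a $p$-adic field, call it bounded if its members are uniformly bounded and are invariant under translation by one fixed ball about the origin.

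**Lemma 2.2.** Suppose every critical point of $P$ in $A$ is a zero of $P$ of order at most $q$. Then $u_0$ has a neighborhood $V$ with the following property. For every bounded family of test functions $\psi$ supported in $A$, there is a constant $C$ such that
$$\Big|\int\chi(\lambda\Phi(u,y))\,\psi(y)\,dy\Big|\le C|\lambda|^{-b/q}\qquad(u\in V,\ \lambda\in K_0).$$

**Proof.** We may assume that $|\lambda|$ is large and, by a partition of unity, that $\psi$ is supported near one point $y_0\in A$. Let $e$ be the order of vanishing of $P-P(y_0)$ at $y_0$. Either $e=1$ or $2\le e\le q$. Choose coordinates for $P-P(y_0)$ as in Lemma 2.1, and write $G(t)$ for $\Phi$ as a function of $t=y_n$. All constants below are uniform in the other variables.

Since $K$ has characteristic zero, the preparation theorem applied to $\partial_t\Phi$ gives
$$G'(t)=E(t)\prod_{i=1}^{e-1}(t-\zeta_i)\qquad(|t|\le r).\tag{2.2}$$
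Here $r\le1$ is small and fixed, $|E|\ge c$, and we may take $\psi$ supported in $|t|<r$. Put
$$\rho(t)=\min(r,|t-\zeta_1|,\dots,|t-\zeta_{e-1}|),\qquad\delta=|\lambda|^{-1/e}.$$
By (2.1) and (2.2),
$$|\lambda G'(t)|\,\rho(t)\ge c\,(\rho(t)/\delta)^e,\qquad\mu\{|t|\le r:\rho(t)\le\tau\}\le C\tau^b.\tag{2.3}$$
It suffices to show that the integral in $t$ is $O(\delta^b)$ if $e\ge2$, and is $O(\delta^N)$ for every $N$ if $e=1$.

Suppose $K=\mathbb R$ or $\mathbb C$. Fix a smooth function $\eta$ on $\mathbb C$ equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$. Multiply $\psi$ by $\prod_i\eta((t-\zeta_i)/\delta)$. This changes the integral by $O(\delta^b)$, and not at all if $e=1$. The new amplitude is supported where $\rho\ge\delta$, and its derivatives of order $j$ are $O(\rho^{-j})$. By (2.2), the $j$th derivative of $1/G'$ is $O(|G'|^{-1}\rho^{-j})$. We also have
$$\partial_t\,\chi(\lambda G)=(i/b)\,\lambda G'\,\chi(\lambda G),$$
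where $\partial_t$ is the Wirtinger derivative if $K=\mathbb C$. So $N$ integrations by parts and (2.3) bound the integral by
$$C_N\int_{|t|\le r,\ \rho\ge\delta}(\delta/\rho)^{eN}\,dt.$$
If $e=1$, then $\rho\equiv r$ and this is $O(\delta^N)$. If $e\ge2$, take $N=2$ and split according to $2^j\delta\le\rho<2^{j+1}\delta$. This gives $C\sum_{j\ge0}2^{-4j}(2^j\delta)^b=O(\delta^b)$.

Suppose $K$ is $p$-adic. Take $r$ so small that the constant term of $E$ strictly dominates all its other terms on the polydisc of radius $r$. For $\rho(t)>0$, (2.2) then gives
$$G'(t+\tau)=G'(t)\Big(1+\sum_{j\ge1}c_j\tau^j\Big),\qquad|c_j|\le\rho(t)^{-j}.$$
Integrating term by term and using $|1/(j+1)|\le2^j$, we get
$$|G(t+\tau)-G(t)-G'(t)\tau|\le2|G'(t)|\,|\tau|^2/\rho(t)\qquad(|\tau|\le\rho(t)/2).\tag{2.4}$$
Both $|G'|$ and $\rho$ are constant on this disc.

Fix $R$ such that $\chi$ is trivial on $|z|\le1/R$ and nontrivial on $|z|\le R$. Suppose $\rho(t)\ge C_1\delta$ with $C_1$ a large constant. Then $H=|\lambda G'(t)|\rho(t)$ is large by (2.3). Let $D_t$ be the closed disc about $t$ of radius $R/|\lambda G'(t)|=R\rho(t)/H$. On $D_t$ the function $\psi$ is constant, and $|\lambda|$ times the error in (2.4) is at most $2R^2/H\le1/R$. The integrand on $D_t$ is therefore a constant multiple of the nontrivial character $\tau\mapsto\chi(\lambda G'(t)\tau)$, and its integral is zero.

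The discs $D_t$ partition $\{\rho\ge C_1\delta\}$. The remaining set has measure $O(\delta^b)$, and it is empty if $e=1$ and $|\lambda|$ is large. ∎

## 3. Proofs of Theorems 1.1–1.4

Fix $\omega\in K$ with $0<|\omega|<1$, and put $\theta=|\omega|$ and $\kappa=\theta^b$. Let $A=\{y:\theta\le|y_i|\le\theta^{-1}\text{ for all }i\}$. For $k\in\mathbb Z^n$ write
$$\omega^ky=(\omega^{k_1}y_1,\dots,\omega^{k_n}y_n),\qquad\|k\|=k_1+\dots+k_n.$$
The boxes $\omega^kA$ cover $K_0^n$, and $y\mapsto\omega^ky$ multiplies measures by $\kappa^{\|k\|}$.

Let $W$ be the set of exponents of $f$ that are minimal in the coordinatewise order. It is finite by Dickson's lemma, which says that every subset of $\mathbb N^n$ has finitely many minimal elements. It contains the vertices of $N(f)$. Assigning each exponent of $f$ to an element of $W$ below it, we write
$$f(x)=\sum_{w\in W}x^w\beta_w(x),\qquad\beta_w(0)=f_w,$$
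with convergent power series $\beta_w$. For $k\in[0,\infty)^n$ let
$$m(k)=\min_{w\in W}k\cdot w=\min_{\alpha\in N(f)}k\cdot\alpha.$$
For $u=(\gamma,z)\in K^W\times K^n$ with $z$ small, define
$$\Phi(u,y)=\sum_{w\in W}\gamma_w\,y^w\beta_w(z_1y_1,\dots,z_ny_n).$$
If $k\in\mathbb N^n$ has large entries, then for $y\in A$,
$$f(\omega^ky)=\omega^{m(k)}\Phi(u_k,y),\qquad u_k=\big((\omega^{k\cdot w-m(k)})_{w\in W},\ (\omega^{k_1},\dots,\omega^{k_n})\big).\tag{3.1}$$
The points $u_k$ lie in the closed unit polydisc. Let $\Gamma$ be the compact set of their limit points as $\min_ik_i\to\infty$.

**Lemma 3.1.** Let $u=(\gamma,0)\in\Gamma$. There is a compact face $F$ with $F\cap W=\{w:\gamma_w\ne0\}$ such that $\Phi(u,y)$ is a nonzero constant multiple of $f_F(\omega^ky)$ for some $k$. Every critical point of $\Phi(u,\cdot)$ is a zero.

**Proof.** Let $u_{k^j}\to u$ with $\min_ik^j_i\to\infty$, and put $W_0=\{w:\gamma_w\ne0\}$. The nonnegative integer $\ell_j(w)=k^j\cdot w-m(k^j)$ is eventually constant for $w\in W_0$ and tends to infinity for $w\notin W_0$. Since $\min_w\ell_j(w)=0$, the set $W_0$ is nonempty. Discard initial terms so that $\ell_j=\ell_1$ on $W_0$ for all $j$.

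For large $j$ the vector $\nu=k^j-k^1$ has positive entries, and
$$\nu\cdot w-\big(m(k^j)-m(k^1)\big)=\ell_j(w)-\ell_1(w)$$
is zero on $W_0$ and positive on $W\setminus W_0$. So the face $F$ on which $\nu\cdot\alpha$ is minimal is compact, and $F\cap W=W_0$. Because $\nu$ has positive entries, every exponent of $f$ lying on $F$ belongs to $W$. Hence
$$\Phi(u,y)=\sum_{w\in W_0}\omega^{\ell_1(w)}f_wy^w=\omega^{-m(k^1)}f_F(\omega^{k^1}y).$$
This polynomial $P$ satisfies Euler's identity $\sum_i\nu_iy_i\partial_iP=m(\nu)P$. Since $f(0)=0$, the integer $m(\nu)$ is positive, and the last assertion follows. ∎

Put $q_F=\max(o(F),d/2)$. The term $d/2$ serves only to make $q_F$ positive. By Lemma 3.1, each point of $\Gamma$ has an open neighborhood on which Lemmas 2.1 and 2.2 hold with $q=q_F$, and on which the coordinates $\gamma_w$ with $w\in F\cap W$ are bounded away from zero. Finitely many of these neighborhoods cover $\Gamma$, and their union contains $u_k$ once $\min_ik_i$ is large.

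Thus there are constants $M$ and $B$ such that each $k$ with $\min_ik_i\ge M$ has a compact face $F(k)$ satisfying, with $q(k)=q_{F(k)}$,
$$k\cdot w\le m(k)+B\qquad(w\in F(k)\cap W),\tag{3.2}$$
$$\mu\{y\in A:|\Phi(u_k,y)|<\epsilon\}\le C\min(1,\epsilon^{b/q(k)}),\tag{3.3}$$
$$\Big|\int\chi(\lambda\Phi(u_k,y))\,\psi(y)\,dy\Big|\le C\min(1,|\lambda|^{-b/q(k)}).\tag{3.4}$$
The constants are independent of $k$, and (3.4) is uniform over any bounded family of $\psi$ supported in $A$.

To sum these bounds, put $\Delta(k)=\|k\|-m(k)/d$. This is nonnegative because $\mathbf d\in N(f)$. Sums below run over $k\in\mathbb N^n$.

**Lemma 3.2.** The following hold uniformly in $l\ge0$.

**a)** $\displaystyle\sum_{m(k)=l}\kappa^{\Delta(k)}\le C(1+l)^{n-h-1}$.

**b)** If $v\in W\setminus Z$, then $\displaystyle\sum_{m(k)\le l,\ k\cdot v\le m(k)+B}\kappa^{\Delta(k)}\le C(1+l)^{n-h-1}$.

**Proof.** Since $\mathbf d$ is in the relative interior of $Z$, it is the mean of affinely independent points $w_0,\dots,w_h\in Z$. The numbers $k\cdot w_i-m(k)$ are nonnegative and have mean $d\Delta(k)$, so
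$$0\le k\cdot w_i-m(k)\le nd\,\Delta(k).\tag{3.5}$$

In part a) set $v=0$ and $l'=l$. In part b) set $l'=0$. In both cases $v$ lies outside the affine hull of $Z$. In b) this is because that hull meets $N(f)$ exactly in $Z$. In a) it is because otherwise $Z$ would contain $t\mathbf d$ for some $t<1$. So the $h+1$ vectors $w_i-v$ are linearly independent. Complete them to a basis of $\mathbb R^n$ with $n-h-1$ standard basis vectors.

Let $j\ge1$. By (3.5), any $k$ in the sum with $\Delta(k)\le j$ satisfies
$$|k\cdot(w_i-v)-l'|\le B+ndj\quad(0\le i\le h),\qquad 0\le k_1,\dots,k_n\le l/d+j.$$
These $k$ therefore lie in a parallelepiped with fixed edge directions, having $h+1$ edges of length $O(j)$ and $n-h-1$ edges of length $O(l+j)$. It contains at most $Cj^n(1+l)^{n-h-1}$ lattice points. Multiply by $\kappa^{j-1}$ and sum over $j\ge1$. ∎

**Proof of Theorem 1.1.** Take $U$ so small that it meets only boxes $\omega^kA$ with $\min_ik_i\ge M$. Write $\epsilon=\theta^L$, so that $\kappa^L=\epsilon^b$ and $1+L$ is comparable to $|\ln\epsilon|$. By (3.1) and (3.3),
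$$g(\epsilon)\le CS,\qquad S=\sum_{\min_i k_i\ge M}\kappa^{\Delta(k)+m(k)/d+(L-m(k))_+/q(k)},\tag{3.6}$$
where $t_+=\max(t,0)$. Each term is nondecreasing in $q(k)$.

Let $S_q$ be the same sum with every $q(k)$ replaced by a fixed $q>0$. By Lemma 3.2a),
$$S_q\le C\sum_{l=0}^\infty(1+l)^{n-h-1}\kappa^{l/d+(L-l)_+/q}.$$
The terms with $l>L$ contribute $O((1+L)^{n-h-1}\kappa^{L/d})$. For $l\le L$ the powers of $\kappa$ form a geometric progression, which is increasing, constant, or decreasing according as $q<d$, $q=d$, or $q>d$. Hence
$$S_q\le C\begin{cases}(1+L)^{n-h-1}\kappa^{L/d},&q<d,\\(1+L)^{n-h}\kappa^{L/d},&q=d,\\ \kappa^{L/q},&q>d.\end{cases}\tag{3.7}$$
Taking $q=d$ in case b) and $q=s$ in case c) gives $S\le C\Lambda(\epsilon)$.

In case a), choose $q<d$ at least as large as every $q_F$ that is less than $d$. The terms of $S$ with $q(k)<d$ or $m(k)>L$ contribute at most $S_q$. Each remaining term has $q(k)=d$ and $m(k)\le L$, so it equals $\kappa^{L/d}\kappa^{\Delta(k)}$. For such a term $o(F(k))=d$, so by hypothesis $F(k)\not\subset Z$. Thus $F(k)$ has a vertex $v\in W\setminus Z$, and $k\cdot v\le m(k)+B$ by (3.2). Applying Lemma 3.2b) to each of the finitely many $v$ bounds these terms by $C(1+L)^{n-h-1}\kappa^{L/d}$. So $S\le C\Lambda(\epsilon)$ in all three cases.

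For the lower bound, choose an integer $M'$ and a constant $C_0\ge1$ such that $\min_ik_i\ge M'$ implies $\omega^kA\subset U$ and $|f|\le C_0\theta^{m(k)}$ on $\omega^kA$. This is possible by (3.1). Define $L'$ by $C_0\theta^{L'}=\epsilon/2$, so that $L'$ is comparable to $|\ln\epsilon|$.

Let $\sigma$ be the normal cone of $Z$, consisting of those $\xi$ for which $\xi\cdot\alpha$ attains its minimum over $N(f)$ at $\mathbf d$. It lies in $[0,\infty)^n$ and has dimension $n-h$, and $m(\xi)=d\|\xi\|$ on it. The slice $\{\xi\in\sigma:m(\xi)=L'\}$ is the dilate by $L'$ of a fixed polytope of dimension $n-h-1$. It therefore meets at least $c(L')^{n-h-1}$ of the lattice cubes $\prod_i(j_i-1,j_i]$.

As $\xi$ runs over the slice, the vector $k$ with $k_i=\lceil\xi_i\rceil+M'$ takes at least that many values. Each of them satisfies
$$m(k)\ge L',\qquad\|k\|\le L'/d+n(M'+1).$$
For these $k$ the sets $\{\omega^ky:\theta<|y_i|\le1\text{ for all }i\}$ are disjoint subsets of $U$ on which $|f|<\epsilon$. Each has measure at least $c\kappa^{L'/d}\ge c'\epsilon^{b/d}$. Adding their measures gives the lower bound. ∎

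**Proof of Theorem 1.2.** Fix a dyadic partition of unity, that is, a test function $\psi$ supported in $A$ with $\sum_{k\in\mathbb Z^n}\psi(\omega^{-k}x)=1$ on $K_0^n$. If $\phi$ is supported in the neighborhood $U$ above, then by (3.1),
$$I(\lambda)=\sum_{\min_ik_i\ge M}\kappa^{\|k\|}\int\chi\big(\lambda\omega^{m(k)}\Phi(u_k,y)\big)\,\psi(y)\phi(\omega^ky)\,dy.$$
The amplitudes $\psi(y)\phi(\omega^ky)$ form a bounded family. Writing $1/|\lambda|=\theta^L$ and applying (3.4), we get $|I(\lambda)|\le CS$, with $S$ as in (3.6). We have already shown that $S\le C\Lambda(\theta^L)$. ∎

**Proof of Theorems 1.3 and 1.4.** Take $U=\prod_ip^{a_i}\mathbb Z_p$. For large $a_i$ the series $f(p^ax)$ converges on $\mathbb Z_p^n$ and has integer coefficients, so its value modulo $p^l$ depends only on $x$ modulo $p^l$. Normalize $\mu(\mathbb Z_p)=1$. The proportion in Theorem 1.3 is then $p^{\|a\|}g(\frac32p^{-l})$. The normalized sum in Theorem 1.4 is $p^{\|a\|}I(p^{-l})$, where $\phi$ is the indicator of $U$ and $\chi$ is the standard character of $\mathbb Q_p$. Theorems 1.1 and 1.2 apply when $p^l>3$. The remaining cases are absorbed into the constants, since $x=0$ always solves the congruence. ∎

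We finish with the two extensions mentioned in Section 1. Characteristic zero was used only in Lemma 2.2 and in the last assertion of Lemma 3.1, and Theorem 1.1 needs neither. That theorem therefore holds over every local field of positive characteristic, with $b=1$ for the normalized absolute value and with orders of zeroes read from Taylor expansions. Theorem 1.2 does not extend in this way. Over $\mathbb F_p((T))$, take $f(x)=x^p$ and $\chi(\sum c_jT^j)=e^{2\pi ic_{-1}/p}$. Then $I(T^{-pj})=\int\phi$ for every $j$.

Finally, Lemma 2.2 places no condition on simple zeroes. In the proof of Theorem 1.2 we may therefore take $q_F=d/2$ whenever $o(F)=1$. In particular, if $s\le1$, then $|I(\lambda)|\le C|\lambda|^{-b/d}(\ln|\lambda|)^{n-h-1}$ for $|\lambda|>2$, whatever the value of $d$.
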